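\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qu}[thm]{Question}
\numberwithin{equation}{section}

\title{A short proof of shotgun reconstruction in the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Przykucki, Roberts and Scott proved that a random $2$-colouring of the
$n$-dimensional hypercube is, with high probability, determined by the multiset
of its coloured balls of radius $2$, as long as both colours have density at
least $n^{-1/4+\varepsilon}$. We give a short, elementary proof that uses one
union bound and no isoperimetric inequality. It works for densities down to
$C\log n/n$, which is optimal up to a polylogarithmic factor. The same ideas show
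that balls of radius $1$ are enough when there are at least $Kn^2$ equally likely
colours.
\end{abstract}

\section{Introduction}

Reconstruction problems ask whether a combinatorial object is determined by an
unordered list of its pieces. The best known is the conjecture of Kelly \cite{K}
and Ulam \cite{U}, where the pieces are the vertex-deleted subgraphs of a graph.
In the \emph{shotgun} problems introduced by Mossel and Ross \cite{MR}, the pieces
are the balls of some small radius, and the graph or its colouring is usually
random. Random jigsaw puzzles were treated in this setting by Bordenave, Feige
and Mossel \cite{BFM}, Nenadov, Pfister and Steger \cite{NPS}, Balister,
Bollob\'as and Narayanan \cite{BBN}, and Martinsson \cite{M}. For random graphs,
see Gaudio and Mossel \cite{GM}, Johnston, Kronenberg, Roberts and Scott
\cite{JKRS}, and Chen \cite{C}.

Vertex-colourings of the hypercube $Q_n$ were studied by Przykucki, Roberts and
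Scott \cite{PRS}, whose main theorem is the following.

\begin{thm}[{\cite[Theorem 1.4]{PRS}}]\label{old}
Fix $\varepsilon>0$ and suppose that $n^{-1/4+\varepsilon}\le p\le 1/2$. Colour
the vertices of $Q_n$ independently, using two colours with probabilities $p$ and
$1-p$. With high probability, the multiset of coloured $2$-balls determines the
colouring up to an automorphism of $Q_n$.
\end{thm}

Their proof, the only one we know of, has several stages. A union bound and a
stability version of Harper's theorem show that any reassembly of the balls
approximately preserves neighbourhoods. An analysis of such approximate symmetries
and their duals then produces large rigid substructures. Finally, these are tested
against each other in a second union bound, using well-separated subsets of tenth
neighbourhoods and local estimates for the binomial distribution.

In this paper we show that the first union bound can be made to give an exact
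conclusion, so that none of the later stages is needed. The resulting proof is
self-contained, and only requires $p\ge C\log n/n$ (Theorem \ref{main}). It also
adapts to the other main result of \cite{PRS}, on reconstruction from $1$-balls
(Theorem \ref{oneball}).

The paper is arranged as follows. Below we state our results formally and outline
the method. Section \ref{probability} contains the union bound, and Section
\ref{structure} contains two deterministic lemmas about the cube. We combine them
in Section \ref{combination}, which completes the proof of Theorem \ref{old}.
Section \ref{oneballsec} deals with $1$-balls, and Section \ref{questions} gives a
lower bound and some open problems.

\subsection{Definitions and results}

We identify the vertices of $Q_n$ with the subsets of $[n]$, and write $+$ for
symmetric difference. The distance between $u$ and $v$ is $d(u,v)=|u+v|$, and
vertices at distance $1$ are adjacent. Let $\Gamma^k(v)$ be the set of vertices at
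distance $k$ from $v$, let $\Gamma(v)=\Gamma^1(v)$, and let the \emph{$r$-ball}
$B_r(v)$ be the subgraph induced by the vertices within distance $r$ of $v$. Each
bijection $\Gamma(u)\to\Gamma(v)$ comes from exactly one automorphism of $Q_n$
taking $u$ to $v$. In particular, $Q_n$ has $2^nn!$ automorphisms.

Following \cite{PRS}, we call colourings $\chi$ and $\lambda$ of $V(Q_n)$
\emph{$r$-locally equivalent} if there is a bijection $f$ of $V(Q_n)$ such that,
for every $x$, the ball $B_r(x)$ coloured by $\lambda$ is isomorphic to the ball
$B_r(f(x))$ coloured by $\chi$. We call $\chi$ \emph{$r$-distinguishable} if every
such $\lambda$ equals $\chi\circ g$ for some automorphism $g$ of $Q_n$.

Suppose that $r\in\{1,2\}$ and $n\ge3$. By considering degrees, we see that an
isomorphism between $r$-balls takes centre to centre. It is determined by its
action on the neighbours of the centre, and so it extends to an automorphism of
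$Q_n$. Thus, for $\chi$, $\lambda$ and $f$ as above, each vertex $x$ has an
automorphism $\theta_x$ of $Q_n$ with
\begin{equation}\label{charts}
\theta_x(x)=f(x)\qquad\text{and}\qquad
\lambda(y)=\chi(\theta_x(y))\quad\text{for all }y\in B_r(x).
\end{equation}

In a \emph{random $\mu$-colouring}, the vertices receive independent colours, each
with distribution $\mu$. We prove Theorem \ref{old} in the following stronger
form.

\begin{thm}\label{main}
Let $\mu=\mu_n$ be a distribution on $\mathbb N$ under which every colour has
probability at most $1-1200\log n/n$. Then a random $\mu$-colouring of $Q_n$ is
$2$-distinguishable with high probability.
\end{thm}

For two colours, this covers all $p$ with $1200\log n/n\le p\le1/2$. It was asked
in \cite{PRS} how small $p$ can be taken, and Proposition \ref{lower} shows that
the range cannot be extended down to $1/(n\log^2n)$. For $1$-balls we have the
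following result, which is proved in \cite[Theorem 1.6]{PRS} under the stronger
assumption $q\ge n^{2+K/\sqrt{\log n}}$.

\begin{thm}\label{oneball}
There is a constant $K$ such that, for $q\ge Kn^2$, a uniformly random
$q$-colouring of $Q_n$ is $1$-distinguishable with high probability.
\end{thm}

Let us outline the proof of Theorem \ref{main}. The starting point is that of
\cite[Lemma 2.6]{PRS}: we look at the $n$ balls that a reassembly places at the
neighbours of one vertex, and take a union bound over their original positions and
orientations. If these balls do not belong together, then their overlaps force
distinct vertices to have equal colours. The difficulty is that there are
$\exp\{\Theta(n^2\log n)\}$ ways to choose the balls, while a single misplaced ball
forces only $O(n^2)$ coincidences.

The main new observation is that there are few choices which force few
coincidences. We pick the ball involved in the fewest, and describe each other ball
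by how it differs from this one. If an incorrect choice forces coincidences on $N$
vertices, then it has a description with $O(N\log n/n)$ bits, whereas the
coincidences have probability at most $e^{-pN/2}$. So all incorrect choices can be
excluded at once. A second saving comes from using only the balls centred at even
vertices. These already cover the cube, so we never need to match up the two sides
of the bipartition.

Two other ingredients are borrowed. Recording forced coincidences in a
\emph{constraint graph} is a device of Bordenave, Feige and Mossel
\cite[Section 3]{BFM}. Balancing the number of points moved by a permutation
against the constraints it imposes is familiar from the work of Erd\H{o}s and
R\'enyi \cite{ER} on asymmetric graphs.

\subsection{Notation}

Throughout, $n$ is sufficiently large and logarithms are natural. We make no
attempt to optimise constants. We write $e_i=\{i\}$, and a \emph{triple} is a
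$3$-element subset of $[n]$, viewed as a vertex of $Q_n$. A vertex is \emph{even}
or \emph{odd} according to its size. We use three facts about the cube, each of
which is immediate after translating $a$ or $w$ to $\emptyset$.

\begin{itemize}
\item[(Q1)] Distinct vertices $a,b$ have two common neighbours if $d(a,b)=2$, and
none otherwise.
\item[(Q2)] Let $a\ne b$. If $d(a,b)=2$, then each vertex of
$\Gamma^2(a)\cap\Gamma^2(b)$ is adjacent to one of the two common neighbours of $a$
and $b$. Otherwise, $|\Gamma^2(a)\cap\Gamma^2(b)|\le6$. In either case,
$|\Gamma^2(a)\cap\Gamma^2(b)|\le2n$.
\item[(Q3)] A vertex outside $\Gamma(w)$ is at distance $2$ from at most three
vertices of $\Gamma(w)$.
\end{itemize}

\section{Probabilistic arguments}\label{probability}

In this section we carry out the union bound. We need two simple estimates, one for
the probability of a set of coincidences and one for the number of ways to choose a
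ball.

\begin{lem}\label{forest}
Let $F$ be a forest with $m$ edges, each joining two (not necessarily adjacent)
vertices of $Q_n$. If every colour has probability at most $\rho$ under $\mu$, then
the probability that a random $\mu$-colouring makes every edge of $F$ monochromatic
is at most $\rho^m$.
\end{lem}

\begin{proof}
Root each component and reveal the colours outwards from the roots. Each of the $m$
other vertices matches its parent with conditional probability at most $\rho$.
\end{proof}

Note that a graph with $N$ vertices, none of them isolated, has at most $N/2$
components, and so contains a forest with at least $N/2$ edges.

\begin{lem}\label{nearby}
Let $\phi$ be an automorphism of $Q_n$, let $u$ be a vertex, and let $0\le m\le n$.
At most $n^m$ automorphisms differ from $\phi$ at exactly $m$ neighbours of $u$.
\end{lem}

\begin{proof}
We may assume that $\phi$ is the identity. By Stirling's formula there are only
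$2^nn!\le n^{n-2}$ automorphisms in total, so we may also assume that $m\le n-3$.
An automorphism that fixes three neighbours of $u$ must fix $u$, by (Q1). It is
then determined by the permutation it induces on $\Gamma(u)$, and at most
$\binom nm m!\le n^m$ permutations move exactly $m$ points.
\end{proof}

We now describe a way of placing $n$ balls at the neighbours of $\emptyset$. The
map $\phi_i$ below records where the ball placed at $e_i$ came from.

\begin{defn}\label{systemdef}
A \emph{system} is a sequence $(\phi_1,\dots,\phi_n)$ of automorphisms of $Q_n$
whose \emph{centres} $a_i=\phi_i(e_i)$ are distinct. The \emph{images} of a triple
$T$ are the vertices $\phi_i(T)$ with $i\in T$. The system \emph{fits} a colouring
$\chi$ if, for each triple, all its images have the same colour under $\chi$.

A triple is \emph{split} if its images are not all the same vertex. We write
\[
S_i=\{\phi_i(T): T\text{ is a split triple containing }i\}
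\qquad\text{and}\qquad S=\bigcup_{i\in[n]}S_i,
\]
and we call the system \emph{overdetermined} if
\begin{equation}\label{over}
|S|\ge\frac{n^2}{11}\qquad\text{and}\qquad\sum_{i\in[n]}|S_i|\le256|S|.
\end{equation}
\end{defn}

Observe that $S_i\subseteq\Gamma^2(a_i)$, and that $|S_i|$ is the number of split
triples containing $i$.

\begin{lem}\label{union}
Let $\chi$ be a random $\mu$-colouring, with $\mu$ as in Theorem \ref{main}. With
high probability, no overdetermined system fits $\chi$.
\end{lem}

\begin{proof}
Fix $N$ with $n^2/11\le N\le n^3$, and consider an overdetermined system with
$|S|=N$. Form its constraint graph on $S$ by joining two distinct vertices whenever
they are images of the same triple. This graph has no isolated vertices, and all
its edges are monochromatic if the system fits $\chi$. By Lemma \ref{forest}, the
system fits $\chi$ with probability at most
\begin{equation}\label{prob}
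\left(1-\frac{1200\log n}{n}\right)^{N/2}\le n^{-600N/n}.
\end{equation}

We next count these systems. By \eqref{over}, there is an $i$ with
$|S_i|\le256N/n$. For $j\ne i$, let $m_j$ be the number of neighbours of the vertex
$\{i,j\}$ at which $\phi_j$ differs from $\phi_i$. Each such neighbour is $e_i$,
$e_j$, or a split triple containing $i$ and $j$. A given triple arises for at most
two values of $j$, and so
\[
\sum_{j\ne i}m_j\le2n+2|S_i|\le2n+\frac{512N}{n}.
\]
There are at most $n\cdot n^{n-2}\cdot(n+1)^{n-1}\le n^{2n}$ choices for $i$,
$\phi_i$ and $(m_j)_{j\ne i}$. Given these, Lemma \ref{nearby} leaves at most
$n^{m_j}$ choices for each $\phi_j$. Since $n\le11N/n$, the number of
overdetermined systems with $|S|=N$ is at most
\begin{equation}\label{count}
n^{4n+512N/n}\le n^{556N/n}.
\end{equation}
By \eqref{prob} and \eqref{count}, the probability that one of them fits $\chi$ is
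at most $n^{-44N/n}\le n^{-4n}$. Summing over the at most $n^3$ values of $N$
completes the proof.
\end{proof}

\section{Structural results}\label{structure}

In this section we show that the centres of a system which is not overdetermined
form a neighbourhood. Given a set $A$ of $n$ vertices, we call $a\in A$
\emph{stray} if $|A\cap\Gamma^2(a)|<4n/5$. The use of (Q2) in the next lemma also
appears in the proof of \cite[Theorem 1.7]{PRS}.

\begin{lem}\label{stray}
For every set $A$ of $n$ vertices of $Q_n$, there is a vertex $w$ adjacent to all
members of $A$ that are not stray.
\end{lem}

\begin{proof}
We may assume that there are distinct $a,b\in A$ that are not stray. Then
$|A\cap\Gamma^2(a)\cap\Gamma^2(b)|\ge3n/5>6$. By (Q2), some common neighbour $w$ of
$a$ and $b$ has at least $3n/10$ neighbours in $A$. If $c\in A\setminus\Gamma(w)$,
then (Q3) gives $|A\cap\Gamma^2(c)|\le7n/10+3<4n/5$, so $c$ is stray.
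\end{proof}

\begin{defn}
A system is \emph{aligned} if $\{a_1,\dots,a_n\}=\Gamma(\phi_i(\emptyset))$ for
some $i\in[n]$.
\end{defn}

\begin{lem}\label{dichotomy}
Every system is aligned or overdetermined.
\end{lem}

\begin{proof}
Take a system that is not aligned. Let $t$ be the number of stray members of
$A=\{a_1,\dots,a_n\}$, and let $w$ be given by Lemma \ref{stray}. We prove the
first inequality in \eqref{over} separately for $t\ge1$ and $t=0$, and then deduce
the second.

Suppose that $j\ne i$ and $d(a_i,a_j)\ne2$. By (Q1), the vertices
$\phi_i(\{i,j\})\in\Gamma(a_i)$ and $\phi_j(\{i,j\})\in\Gamma(a_j)$ are distinct,
and hence have at most two common neighbours. So $\phi_i$ and $\phi_j$ agree on at
most two of the $n-2$ triples containing $\{i,j\}$, and the others are split. If
$a_i$ is stray, then there are at least $n/5-1$ such $j$. Each triple is counted
for at most two of them, so
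\begin{equation}\label{big}
|S_i|\ge\frac12\left(\frac n5-1\right)(n-4)\ge\frac{n^2}{11}
\qquad\text{whenever $a_i$ is stray.}
\end{equation}
In particular, $|S|\ge n^2/11$ if $t\ge1$.

Now suppose that $t=0$, so that $A=\Gamma(w)$. For each $i$, the vertex
$\phi_i^{-1}(w)$ is a neighbour of $e_i$, and it is not $\emptyset$ because the
system is not aligned. Thus $\phi_i^{-1}(w)=\{i,\sigma(i)\}$ for some
$\sigma(i)\ne i$. For a triple $T$ containing $i$, the image $\phi_i(T)$ lies in
$\Gamma(w)$ if $\sigma(i)\in T$, and in $\Gamma^3(w)$ otherwise. It follows that at
least $n(n-2)/3$ triples have an image in $\Gamma(w)$. If all the images of $T$ lie
in $\Gamma(w)$, then $\sigma$ maps $T$ into itself without fixed points, and so
$T=\{j,\sigma(j),\sigma(\sigma(j))\}$ for some $j$. There are at most $n$ such
triples. This leaves at least $n(n-5)/3$ triples with images in both $\Gamma(w)$
and $\Gamma^3(w)$, and all of them are split. By (Q3), a vertex of $\Gamma^3(w)$
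lies in at most three of the sets $\Gamma^2(a_i)$, so it is an image of at most
three triples. Hence $|S|\ge n(n-5)/9\ge n^2/11$ in this case too.

It remains to bound $\sum_i|S_i|$. By (Q2), any two of the sets $S_i$ share at most
$2n$ vertices. Applying \eqref{big} to $k=\lceil t/22\rceil$ of the stray centres,
and using $k-1\le n/22$, we get
\[
|S|\ge\frac{kn^2}{11}-2n\binom k2\ge\frac{kn^2}{22}\ge\frac{tn^2}{484}.
\]
So the stray centres contribute at most $t\binom n2\le242|S|$ to the sum. The other
centres lie in $\Gamma(w)$. Among their sets $S_i$, each of the $n$ vertices of
$\Gamma(w)$ appears at most $n$ times, and every other vertex of $S$ appears at
most three times, by (Q3). These centres therefore contribute at most
$n^2+3|S|\le14|S|$, and so $\sum_i|S_i|\le256|S|$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{combination}

All that is left is to build an automorphism of the cube out of aligned systems.

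\begin{proof}[Proof of Theorem \ref{main}]
Let $\chi$ be a random $\mu$-colouring. By Lemmas \ref{union} and \ref{dichotomy},
with high probability every system that fits $\chi$ is aligned. Assume that this
holds. Let $\lambda$ be $2$-locally equivalent to $\chi$, and take $f$ and
$(\theta_x)$ as in \eqref{charts}.

For an odd vertex $v$, define automorphisms $\phi_1,\dots,\phi_n$ by
\begin{equation}\label{local}
\phi_i(y)=\theta_{v+e_i}(v+y).
\end{equation}
They form a system, since the centres $a_i=f(v+e_i)$ are distinct. If $T$ is a
triple and $i\in T$, then $v+T\in B_2(v+e_i)$, and so
$\chi(\phi_i(T))=\lambda(v+T)$. Thus the system fits $\chi$, and is therefore
aligned. Choose an $i$ that shows this, and set
$g(v)=\phi_i(\emptyset)=\theta_{v+e_i}(v)$. Then
\begin{equation}\label{glue}
\Gamma(g(v))=f(\Gamma(v))\qquad\text{and}\qquad\chi(g(v))=\lambda(v).
\end{equation}
For even vertices $x$, set $g(x)=f(x)$. By \eqref{charts} and \eqref{glue}, we have
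$\lambda=\chi\circ g$.

By \eqref{glue}, the map $g$ takes edges to edges. As $Q_n$ is connected, $g$ sends
the even and odd vertices to opposite sides of the bipartition. It is injective on
the even vertices because $f$ is. It is injective on the odd vertices because
$g(v)$ determines $\Gamma(v)=f^{-1}(\Gamma(g(v)))$, which determines $v$. So $g$ is
a bijection taking edges to edges, and hence is an automorphism of $Q_n$.
\end{proof}

\section{Proof of Theorem \ref{oneball}}\label{oneballsec}

For $1$-balls, the constraints come from pairs rather than triples. This time we
take the union bound directly over forests of constraints, and we need only Lemmas
\ref{forest} and \ref{stray}.

\begin{proof}[Proof of Theorem \ref{oneball}]
Let $\chi$ be the random colouring. For $1\le t\le n$, a \emph{$t$-witness} is a
forest with $m=\lceil tn/288\rceil$ edges that can be obtained as follows. Choose a
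set $A$ of $n$ vertices with exactly $t$ stray members. Then choose $m$ distinct
pairs $(a,b)\in A^2$ with $a$ stray, and for each pair join a neighbour of $a$ to a
neighbour of $b$.

By Lemma \ref{stray}, the set $A$ is specified by its stray members, a vertex $w$
and a subset of $\Gamma(w)$, so there are at most $2^{tn+2n}$ choices for $A$.
There are then at most $2^{tn}$ choices for the set of pairs, and $n^{2m}$ for the
edges. By Lemma \ref{forest}, the probability that some witness has all its edges
monochromatic is at most
\[
\sum_{t=1}^n2^{4tn}\left(\frac{n^2}{q}\right)^{tn/288}
\le\sum_{t=1}^n\left(16K^{-1/288}\right)^{tn}=o(1),
\]
provided that $K$ is large enough. Also, by (Q1), the probability that two distinct
vertices have the same multiset of colours on their neighbourhoods is at most
$4^n(n/q)^{n-2}=o(1)$. Assume that neither event occurs.

Let $\lambda$ be $1$-locally equivalent to $\chi$, and take $f$ and $(\theta_x)$ as
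in \eqref{charts}, so that $\lambda=\chi\circ f$. Fix any vertex $v$, and define a
system by \eqref{local}. Suppose that $t\ge1$ of its centres are stray. For each
stray $a_i$ and each $j\ne i$ with $d(a_i,a_j)\ne2$, join
$\phi_i(\{i,j\})\in\Gamma(a_i)$ to $\phi_j(\{i,j\})\in\Gamma(a_j)$. These two
vertices are distinct by (Q1), and $\chi$ gives both the colour
$\lambda(v+\{i,j\})$. The resulting edges cover at least $n/5-1\ge n/6$ neighbours
of each stray centre. Considering $k=\lceil t/12\rceil$ stray centres and using
(Q1), we see that they cover at least
\[
\frac{kn}{6}-2\binom k2\ge\frac{kn}{12}\ge\frac{tn}{144}
\]
vertices in all. They therefore contain a forest with $\lceil tn/288\rceil$ edges.
This is a $t$-witness whose edges are monochromatic, a contradiction.

Hence no centre is stray, and Lemma \ref{stray} gives $f(\Gamma(v))=\Gamma(w)$ for
some $w$. The multisets of $\chi$-colours on $\Gamma(w)$ and on $\Gamma(f(v))$ both
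equal the multiset of $\lambda$-colours on $\Gamma(v)$, so $w=f(v)$. As $v$ was
arbitrary, $f$ is an automorphism.
\end{proof}

\section{Some further questions}\label{questions}

A counting argument, like the one given for $1$-balls in \cite[Section 1.1]{PRS},
shows that the power of $n$ in Theorem \ref{main} is correct.

\begin{prop}\label{lower}
Let $p=1/(n\log^2n)$. With high probability, a random $2$-colouring of $Q_n$ with
colour probabilities $p$ and $1-p$ is not $2$-distinguishable.
\end{prop}

\begin{proof}
Let $L=\lceil6n^2p\rceil$, and call a coloured $2$-ball \emph{dense} if at least
$L$ of its vertices have the rarer colour. A ball has at most $n^2$ vertices, so it
is dense with probability at most $(en^2p/L)^L\le2^{-L}$. By Markov's inequality,
with high probability at most $2^n/n^4$ balls are dense.

Up to isomorphism there are at most $2^{n^2}$ coloured balls, and at most
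$n^{2L}=2^{o(n)}$ of them are not dense. So the number of multisets of $2^n$
coloured balls with at most $2^n/n^4$ dense members is at most
\[
(2^n+1)^{n^{2L}}\bigl(2^{n^2}+1\bigr)^{2^n/n^4}=\exp\{O(2^n/n^2)\}.
\]
Each multiset arises from at most $2^nn!$ colourings that are $2$-distinguishable,
and each colouring has probability at most $(1-p)^{2^n}\le\exp\{-p2^n\}$. Since
$pn^2\to\infty$, these colourings have total probability $o(1)$.
\end{proof}

A factor of order $\log^3n$ separates Proposition \ref{lower} from Theorem
\ref{main}. In our proof, the logarithm is the cost of naming a coordinate in Lemma
\ref{nearby}.

\begin{qu}
Is there a constant $C$ such that the conclusion of Theorem \ref{old} holds
whenever $C/n\le p\le1/2$?
\end{qu}

For $1$-balls, Przykucki, Roberts and Scott expect that $n^{1+o(1)}$ colours
suffice. The proof of Theorem \ref{oneball} spends a factor of $n^2$ on each
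constraint and recovers a factor of $q$, so it stops at $q$ of order $n^2$. It
would be interesting to know whether the exponent can be lowered by comparing balls
over a larger window, as is done for jigsaws in \cite{BFM}.

\begin{thebibliography}{99}

\bibitem{BBN} P.~Balister, B.~Bollob\'as and B.~Narayanan.
Reconstructing random jigsaws. In \emph{Multiplex and Multilevel Networks},
Oxford University Press, 2018. arXiv:1707.04730.

\bibitem{BFM} C.~Bordenave, U.~Feige and E.~Mossel.
Shotgun assembly of random jigsaw puzzles.
\emph{Random Structures \& Algorithms} 56 (2020), 998--1015. arXiv:1605.03086.

\bibitem{C} Y.~Chen.
The second reconstruction transition for random graphs from 2-neighborhoods.
arXiv:2611.07890, 2026.

\bibitem{ER} P.~Erd\H{o}s and A.~R\'enyi.
Asymmetric graphs. \emph{Acta Math. Acad. Sci. Hungar.} 14 (1963), 295--315.

\bibitem{GM} J.~Gaudio and E.~Mossel.
Shotgun assembly of Erd\H{o}s--R\'enyi random graphs.
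\emph{Electron. Commun. Probab.} 27 (2022), 1--14.

\bibitem{JKRS} T.~Johnston, G.~Kronenberg, A.~Roberts and A.~Scott.
Shotgun assembly of random graphs.
\emph{Probab. Theory Related Fields} (2025). arXiv:2211.14218.

\bibitem{K} P.~J.~Kelly.
A congruence theorem for trees. \emph{Pacific J. Math.} 7 (1957), 961--968.

\bibitem{M} A.~Martinsson.
A linear threshold for uniqueness of solutions to random jigsaw puzzles.
arXiv:1701.04813, 2017.

\bibitem{MR} E.~Mossel and N.~Ross.
Shotgun assembly of labeled graphs. arXiv:1504.07682, 2015.

\bibitem{NPS} R.~Nenadov, P.~Pfister and A.~Steger.
Unique reconstruction threshold for random jigsaw puzzles. arXiv:1605.03043, 2016.

\bibitem{PRS} M.~Przykucki, A.~Roberts and A.~Scott.
Shotgun reconstruction in the hypercube.
\emph{Random Structures \& Algorithms} 60 (2022), 117--150.
Statement numbers refer to arXiv:1907.07250.

\bibitem{U} S.~M.~Ulam.
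\emph{A Collection of Mathematical Problems}. Interscience, 1960.

\end{thebibliography}

\end{document}
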